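% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1

\define\CC{\Bbb C}
\define\ii{\bold i}
\define\jj{\bold j}
\define\kk{\bold k}
\define\e{\varepsilon}

\topmatter
\title Coordinate rings and invariant denominators \endtitle
\abstract Fomin and Lusztig proved that a rational function on a maximal unipotent subgroup $U$ of a simply connected complex group $G$ is regular if it is polynomial in two particular birational charts. We give a short elementary proof. Each chart forces the denominator to be invariant under some of the simple root subgroups, and together they force it to be constant. The same idea describes the coordinate rings of $G/U$ and $G$ by two charts each, in place of four and eight.
\endabstract
\endtopmatter

\document

\head Introduction\endhead

Throughout, $G$ is an almost simple, simply connected complex algebraic group with a pinning $(T,B^+,B^-,x_i,y_i;i\in I)$. Thus $B^\pm=TU^\pm$ are opposite Borel subgroups with unipotent radicals $U^\pm$, and $x_i:\CC\to U_i^+$, $y_i:\CC\to U_i^-$ parametrize the root subgroups of the simple roots and their negatives. As in \cite{FL22}, we put $\nu=\dim U^+$ and $r=\dim T$, and we write $O(X)$ and $[O(X)]$ for the regular and the rational functions on an irreducible variety~$X$.

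Fomin and Lusztig \cite{FL22} showed that $O(U^+)$ is determined by two birational charts $\CC^\nu\to U^+$, as conjectured in \cite{L19, 6.1(a)}. This paper gives a simpler proof of their result, stated below as Theorem~0.3.

The proof in \cite{FL22}, the only earlier one we know of, shows that the two charts cover $U^+$ up to codimension two. It inverts the charts using the twist map and the generalized minors of \cite{BZ97}, \cite{FZ99}. It then proves that the relevant minors have irreducible zero sets, distinguishes these sets by a study of weights, and treats the Bruhat strata of codimension one separately. Our proof needs none of these steps. It rests on unique factorization and on the fact that a polynomial in one variable without complex roots is constant.

One idea is taken from \cite{FL22, 3.4, 3.5}: no hypersurface in $U^+$ is stable under all the~$U_i^+$. There it is applied to the zero sets of the minors. The new point is that the required invariance can be read directly from the chart, without finding its inverse (Proposition~2.1). Passing from a stable set of poles to an invariant denominator is a classical device of invariant theory; compare \cite{PV94, \S3}.

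Sections 4 and 5 are not needed for Theorem~0.3. They apply the same idea to $G/U^-$ and $G$, for which descriptions by two charts were conjectured in \cite{L19, 6.3(a), 6.2(a)}. Theorems 4.2 and 5.2 use two of the four (resp., eight) charts in the theorems of \cite{FL22} with the same numbers, and therefore imply those theorems.

We now recall the charts for $U^+$.

\definition{Definition 0.1}
Write $I=I_0\sqcup I_1$ so that no edge of the Dynkin diagram has both ends in the same part, and order each part. Then $U_i^+$ and $U_j^+$ commute whenever $i,j$ lie in the same part. Let $h=2\nu/r$ be the Coxeter number, and let $[n]\in\{0,1\}$ be the residue of an integer $n$ modulo~$2$. For $\e\in\{0,1\}$, let $\jj^\e$ be the word obtained by concatenating the $h$ blocks
$$I_{[\e]},\ I_{[\e+1]},\ \dots,\ I_{[\e+h-1]}.$$
It has $\nu$ letters (see 1.1(c)). To any word $\ii=(i_1,\dots,i_n)$ in $I$ we attach the morphism
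$$f_\ii:\CC^n\to U^+,\qquad f_\ii(a_1,\dots,a_n)=x_{i_1}(a_1)\cdots x_{i_n}(a_n).$$
\enddefinition

\proclaim{Proposition 0.2} For $\e\in\{0,1\}$, the morphism $f_{\jj^\e}:\CC^\nu\to U^+$ is birational.
\endproclaim

This is standard. For completeness, a proof is included in Section~1.

\proclaim{Theorem 0.3 {\rm (Fomin and Lusztig)}} Let $\phi$ be a rational function on $U^+$. Then $\phi$ is regular if and only if both $f_{\jj^0}^*(\phi)$ and $f_{\jj^1}^*(\phi)$ are polynomials.
\endproclaim

Sections 2 and 3 contain the proof. Its mechanism can be seen in type $A_2$.

\definition{Example 0.4}
Take $G=\operatorname{SL}_3(\CC)$, with $U^+$ the group of upper unitriangular matrices $u=(u_{kl})$, and $\jj^0=(1,2,1)$, $\jj^1=(2,1,2)$. Solving $u=f_{\jj^0}(a)=f_{\jj^1}(b)$ gives
$$a=\Bigl(\frac{u_{13}}{u_{23}},\ u_{23},\ u_{12}-\frac{u_{13}}{u_{23}}\Bigr),\qquad
b=\Bigl(u_{23}-\frac{u_{13}}{u_{12}},\ u_{12},\ \frac{u_{13}}{u_{12}}\Bigr).$$
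The denominator of a polynomial in $a$ is a power of $u_{23}$, which is invariant under $u\mapsto x_1(c)u$. The denominator of a polynomial in $b$ is a power of $u_{12}$, which is invariant under $u\mapsto x_2(c)u$. Only constants have both invariance properties.
\enddefinition

\head 1. Preliminaries on reduced expressions\endhead

\subhead 1.1\endsubhead
Let $W$ be the Weyl group, with simple reflections $s_i$, length function $w\mapsto|w|$ and longest element $w_0$, of length~$\nu$. Choose a representative $\dot w\in G$ of each $w\in W$. We use the following textbook facts. See \cite{Sp98} for (a) and (b), and \cite{Bo, Chapter~V, \S6, Ex.~2} for~(c).

\noindent
(a) The group $U^+$ is generated by the $U_i^+$ ($i\in I$). As a variety it is isomorphic to $\CC^\nu$, so $O(U^+)$ is a polynomial ring.

\noindent
(b) $G$ is the disjoint union of the sets $G_w=B^-\dot wB^-$, and $\dim G_w=\nu+r+|w|$. We have $x_i(a)\in G_{s_i}$ for $a\ne0$, and $G_wG_{w'}=G_{ww'}$ if $|ww'|=|w|+|w'|$.

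\noindent
(c) The words $\jj^0$ and $\jj^1$ are reduced expressions for $w_0$.

\proclaim{Lemma 1.2 {\rm (cf.\ \cite{L94, 2.7})}} If $\ii=(i_1,\dots,i_n)$ is a reduced expression for $w$, then $f_\ii$ maps $(\CC^*)^n$ injectively into $G_w$. If $w=w_0$, then $f_\ii:\CC^\nu\to U^+$ is birational.
\endproclaim

\demo{Proof}
By 1.1(b), the image of $(\CC^*)^n$ lies in $G_w$. Suppose that distinct points $a,b\in(\CC^*)^n$ have the same image, and let $k$ be the first index with $a_k\ne b_k$. Cancelling on the left gives
$$x_{i_k}(a_k-b_k)\,x_{i_{k+1}}(a_{k+1})\cdots x_{i_n}(a_n)=x_{i_{k+1}}(b_{k+1})\cdots x_{i_n}(b_n).$$
This is impossible, since by 1.1(b) the two sides lie in different double cosets. The last assertion follows because an injective morphism between irreducible complex varieties of equal dimension is birational.
\qed\enddemo

In view of 1.1(c), this proves Proposition~0.2.

\head 2. An invariance property\endhead

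\proclaim{Proposition 2.1} Let $\e\in\{0,1\}$, and let $p,q\in O(U^+)$ be coprime, with $q\ne0$. If $f_{\jj^\e}^*(p/q)$ is a polynomial, then
$$q(x_i(c)u)=q(u)\qquad\text{for all }i\in I_\e,\ c\in\CC,\ u\in U^+.\tag 2.1.1$$
\endproclaim

\demo{Proof}
Since $f_{\jj^\e}$ is birational, we may regard the coordinates $a_1,\dots,a_\nu$ of $\CC^\nu$ as rational functions on $U^+$. Let $d\in O(U^+)-\{0\}$ be any common denominator for them. By assumption,
$$p/q\in\CC[a_1,\dots,a_\nu]\subset O(U^+)[1/d].\tag 2.1.2$$

Fix $i\in I_\e$, and let $k$ be its position in the first block of $\jj^\e$. The root subgroups in this block commute, so
$$x_i(c)\,f_{\jj^\e}(a_1,\dots,a_\nu)=f_{\jj^\e}(a_1,\dots,a_k+c,\dots,a_\nu).\tag 2.1.3$$
For $c\in\CC$, define an automorphism $\psi\mapsto\psi_c$ of $O(U^+)$, and of its quotient field, by $\psi_c(u)=\psi(x_i(c)u)$. By (2.1.3), it sends $a_k$ to $a_k+c$ and fixes the other~$a_l$. Hence it preserves $\CC[a_1,\dots,a_\nu]$, and (2.1.2) gives $p_c/q_c\in O(U^+)[1/d]$. Since $p_c$ and $q_c$ are again coprime, $q_c$ divides a power of~$d$. This holds for every $c\in\CC$.

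Now take $u\in U^+$ with $d(u)\ne0$. Then the polynomial $c\mapsto q(x_i(c)u)=q_c(u)$ has no root in $\CC$, so it is constant. Thus (2.1.1) holds for a dense set of $u$, and hence for all~$u$.
\qed\enddemo

\head 3. Proof of Theorem 0.3\endhead

\subhead 3.1\endsubhead
If $\phi$ is regular, so are its pullbacks. Conversely, suppose that both pullbacks are polynomials, and write $\phi=p/q$ in lowest terms in the polynomial ring $O(U^+)$. By Proposition~2.1 for $\e=0$ and $\e=1$, the function $q$ is invariant under left translation by $U_i^+$ for every $i\in I_0\cup I_1=I$. These subgroups generate $U^+$. Hence $q$ is constant and $\phi\in O(U^+)$. \qed

\subhead 3.2\endsubhead
Apart from birationality, only the first block of each word was used. So Theorem~0.3 holds for any two reduced expressions for $w_0$ of which one begins with the block $I_0$ and the other with the block~$I_1$.

\head 4. Two charts for $O(G/U^-)$\endhead

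\subhead 4.1\endsubhead
Let $\iota$ be the involutive automorphism of $G$ that exchanges $x_i(a)$ with $y_i(a)$ and inverts the elements of~$T$. For a reduced expression $\ii$ for $w_0$, define $f_{\ii;+},f_{\ii;-}:\CC^\nu\times T\to G/U^-$ by
$$f_{\ii;+}(a,t)=f_\ii(a)\,t\,U^-,\qquad f_{\ii;-}(a,t)=\iota(f_\ii(a))\,t\,\dot w_0U^-.$$
Multiplication $U^+\times T\times U^-\to G$ is an open embedding, so both maps are birational by Lemma~1.2. By the same lemma, the set $X_\ii=f_\ii(\CC^\nu)$ contains a dense open subset of $U^+$.

\proclaim{Theorem 4.2} Fix $\e\in\{0,1\}$ and put $\e'=[\e+h-1]$. A rational function on $G/U^-$ is regular if and only if its pullbacks under $f_{\jj^\e;+}$ and $f_{\jj^{\e'};-}$ are regular.
\endproclaim

The proof uses a geometric form of Proposition~2.1. Let $Z$ be a smooth irreducible variety. We say that a subset $S\subset Z$ {\it avoids\/} a prime divisor $D\subset Z$ if $S\cap D$ is not dense in~$D$. A {\it pole\/} of a rational function is a prime divisor along which it has negative order. A rational function on $Z$ without poles is regular.

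\proclaim{Lemma 4.3}
{\rm (a)} Let $f:Y\to Z$ be a dominant morphism, with $Y$ irreducible, and let $\phi\in[O(Z)]$. If $f^*(\phi)$ is regular, then $f(Y)$ avoids every pole of~$\phi$.

\noindent
{\rm (b)} Let a connected algebraic group $H$ act on $Z$, and let $S$ be an $H$-stable subset containing a nonempty open subset of~$Z$. Then every prime divisor avoided by $S$ is $H$-stable.
\endproclaim

\demo{Proof}
(a) At a general point $z$ of a pole, $1/\phi$ is regular and vanishes. If $z=f(y)$, then evaluating $f^*(\phi)f^*(1/\phi)=1$ at $y$ gives a contradiction.

(b) Let $D$ be such a divisor, and choose a dense open subset $D^\circ\subset D$ disjoint from~$S$. Then $HD^\circ$ is also disjoint from $S$, so its closure is not~$Z$. This closure is irreducible and contains $HD\supset D$. Hence it equals~$D$.
\qed\enddemo

\proclaim{Lemma 4.4} Let $\ii,\ii'$ be reduced expressions for $w_0$, and let $D\subset G$ be a prime divisor avoided by $S=X_\ii T\iota(X_{\ii'})$. Then $B^-DB^-\ne D$ and $B^+DB^+\ne D$.
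\endproclaim

\demo{Proof}
Suppose that $B^-DB^-=D$. By 1.1(b), $D$ is the closure of some $G_w$ with $|w|=\nu-1$. Thus $w=w_0s_i$ for some~$i$. By the exchange condition, deleting a suitable letter of $\ii$ gives a reduced expression $\kk$ for~$w$. The image of $f_\kk$ lies in $X_\ii$, as one sees by setting the corresponding coordinate to~$0$. By Lemma~1.2,
$$(a,t,b)\mapsto f_\kk(a)\,t\,\iota(f_{\ii'}(b))$$
maps $(\CC^*)^{\nu-1}\times T\times(\CC^*)^\nu$ injectively into $S\cap D$. The source has dimension $\dim D$, so $S\cap D$ is dense in $D$, a contradiction. For $B^+$, argue in the same way with $\iota(G_w)=B^+\dot wB^+$, deleting a letter of $\ii'$ instead.
\qed\enddemo

\proclaim{Lemma 4.5} Let $\e\in\{0,1\}$, and let $D\subset G$ be a prime divisor avoided by $X_{\jj^\e}B^-$. Then:

\noindent
{\rm (a)} $DB^-=D$ and $B^-D\ne D$;

\noindent
{\rm (b)} if $B^+D\ne D$, then $DU_i^+=D$ for all $i\in I_{[\e+h-1]}$.
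\endproclaim

\demo{Proof}
Lemma 4.3(b) gives $DB^-=D$. Lemma~4.4 with $\ii=\ii'=\jj^\e$ then gives $B^-D\ne D$.

Suppose that $B^+D\ne D$. By Lemma~4.3(b), $D$ meets the open set $U^+B^-=B^+B^-$. Since $DB^-=D$, we have $D\cap U^+B^-=EB^-$ for a prime divisor $E\subset U^+$, and $X_{\jj^\e}$ avoids~$E$. Let $i\in I_{[\e+h-1]}$. Then $i$ occurs in the last block of $\jj^\e$, so $X_{\jj^\e}U_i^+=X_{\jj^\e}$. By Lemma~4.3(b), $EU_i^+=E$. Finally, $U_i^+B^-$ is dense in the parabolic subgroup $P=B^-\cup G_{s_i}$. Hence $D=\overline{EU_i^+B^-}=\overline{EP}$ is stable under right translation by $P\supset U_i^+$.
\qed\enddemo

\demo{{\bf 4.6.} Proof of Theorem 4.2}
Define $i\mapsto i^*$ by $w_0s_iw_0=s_{i^*}$, so that $\dot w_0^{-1}U_i^-\dot w_0=U_{i^*}^+$. Put $z_n=\prod_{i\in I_{[n]}}s_i$. By 1.1(c), $z_\e w_0=z_\e z_{\e+1}\cdots z_{\e+h}=w_0z_{\e+h}$. Therefore
$$\{i^*\mid i\in I_\e\}=I_{[\e+h]}=I-I_{\e'}.\tag 4.6.1$$

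Only sufficiency needs proof. Assume that the two pullbacks of $\phi\in[O(G/U^-)]$ are regular. It is enough to show that the lift of $\phi$ to $G$ has no pole. Suppose that $D$ is one. Apply Lemma~4.3(a) to the two maps $\CC^\nu\times T\times U^-\to G$ that send $(a,t,v)$ to $f_{\jj^\e}(a)tv$ and to $\iota(f_{\jj^{\e'}}(a))t\dot w_0v$. We find that $X_{\jj^\e}B^-$ and $\iota(X_{\jj^{\e'}})B^+\dot w_0$ avoid~$D$. The latter means that $X_{\jj^{\e'}}B^-$ avoids $D'=\iota(D\dot w_0^{-1})$.

By Lemma~4.5(a), $B^-D\ne D$ and $B^-D'\ne D'$. Equivalently, $B^+D'\ne D'$ and $B^+D\ne D$. So Lemma~4.5(b) applies to both divisors. For $D$, it gives $DU_i^+=D$ when $i\in I_{\e'}$. For $D'$, it gives $D'U_i^+=D'$, that is, $DU_{i^*}^+=D$, when $i\in I_\e$. By (4.6.1), $D$ is right stable under every $U_i^+$. It is also right stable under $B^-$, and hence under~$G$. This is absurd.
\qed\enddemo

\subhead 4.7\endsubhead
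The choice of $\e'$ matters, and we do not assert that our pair of charts is the one proposed in \cite{L19, 6.3(a)}. Take $G=\operatorname{SL}_4(\CC)$ and $\jj^0=(2,1,3,2,1,3)$. Let $p_{kl}\in O(G/U^-)$ be the minor in rows $k,l$ and columns $3,4$. Up to units, $(p_{12},p_{34},p_{14})$ pulls back to $(a_1a_2a_3a_4,1,a_2a_4)$ under $f_{\jj^0;+}$, and to $(1,a_1a_2a_3a_4,a_3a_4)$ under $f_{\jj^0;-}$. So $p_{12}p_{34}/p_{14}$ is regular in these two charts, although it is not regular on $G/U^-$.

\head 5. Two charts for $O(G)$\endhead

\subhead 5.1\endsubhead
For reduced expressions $\ii,\ii'$ for $w_0$, define two maps $\CC^\nu\times T\times\CC^\nu\to G$ by
$$f_{\ii,\ii';\pm}(a,t,b)=f_\ii(a)\,t\,\iota(f_{\ii'}(b)),\qquad f_{\ii,\ii';\mp}=\iota\circ f_{\ii,\ii';\pm}.$$
They are birational, as in 4.1. This time the words can be chosen freely.

\proclaim{Theorem 5.2} Let $\ii,\ii',\kk,\kk'$ be any reduced expressions for $w_0$. A rational function on $G$ is regular if and only if its pullbacks under $f_{\ii,\ii';\pm}$ and $f_{\kk,\kk';\mp}$ are regular.
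\endproclaim

\proclaim{Lemma 5.3} If $X_\ii T\iota(X_{\ii'})$ avoids a prime divisor $D\subset G$, then $DB^-=D$ or $B^+D=D$.
\endproclaim

\demo{Proof}
Choose dense open subsets $V\subset U^+$ and $V'\subset U^-$ contained in $X_\ii$ and $\iota(X_{\ii'})$, respectively. The open set $VTV'=VB^-\cap B^+V'$ avoids $D$, so it is disjoint from~$D$. Being irreducible, $D$ is then disjoint from one of the open sets $VB^-$, $B^+V'$. Now apply Lemma~4.3(b).
\qed\enddemo

\demo{{\bf 5.4.} Proof of Theorem 5.2}
Again only sufficiency needs proof. Suppose that a function with both pullbacks regular has a pole~$D$. By Lemma~4.3(a), $X_\ii T\iota(X_{\ii'})$ avoids $D$, and $X_\kk T\iota(X_{\kk'})$ avoids $\iota(D)$. Applying Lemma~5.3 twice, we get
$$(DB^-=D\ \text{ or }\ B^+D=D)\qquad\text{and}\qquad(DB^+=D\ \text{ or }\ B^-D=D).$$
In two of the four resulting cases, $D$ is stable on the same side under both $B^+$ and $B^-$. It is then stable under $G$, which is absurd. In the other two, $B^-DB^-=D$ or $B^+DB^+=D$, contrary to Lemma~4.4.
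\qed\enddemo

\widestnumber\key{ABCDE}
\Refs
\ref\key{BZ97}\by A. Berenstein and A. Zelevinsky\paper Total positivity in Schubert varieties\jour Comment. Math. Helv.\vol72\yr1997\pages128--166\endref
\ref\key{Bo}\by N. Bourbaki\book Groupes et alg\`ebres de Lie, Chapitres 4--6\publ Hermann\publaddr Paris\yr1968\endref
\ref\key{FL22}\by S. Fomin and G. Lusztig\paper Coordinate rings and birational charts\jour Represent. Theory\vol26\yr2022\finalinfo doi:10.1090/ert/592, arXiv:2102.03608\endref
\ref\key{FZ99}\by S. Fomin and A. Zelevinsky\paper Double Bruhat cells and total positivity\jour J. Amer. Math. Soc.\vol12\yr1999\pages335--380\endref
\ref\key{L94}\by G. Lusztig\paper Total positivity in reductive groups\inbook Lie theory and geometry\bookinfo Progr. Math. 123\publ Birkh\"auser\yr1994\pages531--568\endref
\ref\key{L19}\by G. Lusztig\paper Total positivity in reductive groups, II\jour Bull. Inst. Math. Acad. Sinica (N.S.)\vol14\yr2019\pages403--459\endref
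\ref\key{PV94}\by V. L. Popov and E. B. Vinberg\paper Invariant theory\inbook Algebraic geometry IV\bookinfo Encyclopaedia Math. Sci. 55\publ Springer\yr1994\endref
\ref\key{Sp98}\by T. A. Springer\book Linear algebraic groups\bookinfo 2nd ed., Progr. Math. 9\publ Birkh\"auser\yr1998\endref
\endRefs
\enddocument
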